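\documentclass[a4paper,12pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{example}{Example}[section]

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\erf}{erf}
\newcommand{\A}{\mathcal A}
\newcommand{\PP}{\mathcal P}
\newcommand{\Bl}{\mathsf B}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}

\title{Anomalous symmetries of quantum spin chains\\ with slowly decaying interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

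\begin{document}
\maketitle

\begin{abstract}
A symmetry of a quantum spin chain with a nonzero anomaly index is known to exclude symmetric gapped ground states when the interactions decay faster than the inverse square of the distance. We prove the same for two-body interactions bounded by $r^{-a}$ with any $a>1$, that is, for every summable power law. Nothing is assumed about the signs or the regularity of the couplings. Interactions among any bounded number of spins are allowed for $a>3/2$. The main step is to show that gapped ground states of such Hamiltonians have the split property. For this step the exponent in our decay condition is optimal.
\end{abstract}

\section{Introduction}

Symmetry alone can forbid a quantum spin system to have a featureless ground state. The first result of this kind, due to Lieb, Schultz and Mattis (LSM) \cite{LSM} and Affleck and Lieb \cite{AL}, concerns chains of half-integer spins which are invariant under translations and rotations. It was later shown that a finite group acting projectively can replace the rotations \cite{OT,OTT}. Building on work of Else and Nayak \cite{EN}, Kapustin and Sopenko \cite{KS} attached an anomaly index in $H^3(G,U(1))$ to every locality-preserving action of a group $G$ on a spin chain. They proved that if the index is nonzero, then a $G$-invariant finite-range Hamiltonian has no $G$-invariant gapped ground state. The Hamiltonian enters their proof only through the split property of the ground state, which Matsui \cite{Matsui} derived from the area law of Hastings \cite{Hastings}.

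The index does not refer to a Hamiltonian, so one may ask how much locality of the interactions is really needed. Suppose that they decay as $r^{-a}$. The energy per site is bounded when $a>1$, but the interaction between two half-chains is bounded only when $a>2$. Kuwahara and Saito \cite{KuS} proved the area law for $a>2$; see also \cite{Ukai}. Liu, Yi, Zhou and Zou \cite{LYZZ} extended the theorem of \cite{KS} to that range, and the original twist argument stops at the same exponent \cite{Ma,ZL}. To our knowledge $a>2$ is the best condition available; it is the one given in the recent review \cite{ZC}. Zhou and Li \cite{ZL} suggested that the LSM constraint might fail for $a<2$. The polylogarithmic entropy bounds of Kim and Kuwahara \cite{KK} concern, in one dimension, the different regime $a<1$.

In this paper we show that the constraint holds for two-body interactions with every $a>1$ (Theorem \ref{thm:LSM}). This is the whole range, since for $a\le1$ the series defining the Hamiltonian as a derivation need not converge. The two bodies may be blocks of spins, as is needed for symmetries which do not act on-site. We also allow arbitrary interactions among a bounded number of spins, and for these we lower the threshold of \cite{LYZZ} from $2$ to $3/2$. Both statements follow from the split property (Theorem \ref{thm:split}). We do not settle the case of general many-body interactions with $1<a\le3/2$.

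The proof has two parts. The first is a bound on the decay of correlations whose exponent does not depend on the gap. For $1<a<2$ the known exponents \cite{HK,WH} deteriorate as the gap closes, because the available Lieb-Robinson bounds grow exponentially in time. We estimate the dynamics only on vectors obtained from the ground state by acting on few spins. On such vectors weak long-range terms add in quadrature. This builds on concentration properties of gapped states studied in \cite{KAAV,Anshu}, and on the scale-by-scale treatment of power laws familiar from \cite{Tran}.

The second part is variational. We erase a long interval and rebuild it with the recovery map of \cite{SFR}. The new state has the same two marginals as the ground state, so only terms crossing a cut contribute to its energy. This energy is small, and the gap then forces the erased interval to be almost independent of the other half-chain. The observation that preserving marginals costs only boundary energy also underlies \cite{AHS}, and recovery maps were used to characterize Haag duality in \cite{LvL}.

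The paper is organized as follows. Section \ref{sec:prelim} defines the Hamiltonians and recalls the anomaly index. Section \ref{sec:corr} proves the decay of correlations and Section \ref{sec:split} the split property. Section \ref{sec:LSM} contains the main theorem, a consequence for finite rings, and examples which test the hypotheses. Appendix \ref{app} proves the fluctuation bounds used in Section \ref{sec:corr}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Long-range Hamiltonians}

Let $\A$ be the quasi-local algebra of a spin chain on $\ZZ$ with a finite-dimensional on-site Hilbert space, and let $\A_X$ be the subalgebra supported on $X$. Intervals are always intersected with $\ZZ$. Fix integers $\rho\ge1$ and $k\ge2\rho$. We call $\Bl_x=[x,x+\rho)$ a \emph{block}. We consider derivations given on local observables by
\begin{equation}\label{eq:H}
\delta(A)=\sum_{1\le |X|\le k}[\Phi_X,A]+\sum_{y-x\ge\rho}[\Psi_{xy},A],
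\end{equation}
where $\Phi_X\in\A_X$ and $\Psi_{xy}=\Psi_{yx}\in\A_{\Bl_x\cup\Bl_y}$ are self-adjoint.

\begin{definition}\label{def:class}
The Hamiltonian (\ref{eq:H}) is \emph{of class $\sigma$} if there are $J,\kappa>0$ such that for all $x\in\ZZ$ and $R\ge0$
\begin{gather}
\sum_{X\ni x,\ \diam X\ge R}\|\Phi_X\|\le J(1+R)^{-\sigma},\label{eq:many}\\
\sum_{y:\,|y-x|\ge R}\|\Psi_{xy}\|^2\le J^2(1+R)^{-2\sigma},\qquad
\sum_{y:\,|y-x|\ge R}\|\Psi_{xy}\|\le J(1+R)^{-\kappa}.\label{eq:pair}
\end{gather}
\end{definition}

Our hypothesis will be $\sigma>1/2$. It covers the following two cases and their sums.
\begin{itemize}
\item Finite-range terms together with pair terms $\|\Psi_{xy}\|\le C|x-y|^{-a}$, $a>1$. Here $\sigma=a-1/2$ and $\kappa=a-1$.
\item Many-body terms with $\sum_{X\ni x,\,\diam X=R}\|\Phi_X\|\le C(1+R)^{-a}$, $a>3/2$. Here $\sigma=a-1$. For $a>2$ this is the class of \cite{LYZZ}.
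\end{itemize}

We call the $\Phi_X$ and $\Psi_{xy}$ the \emph{terms} of $\delta$, with supports $X$ and $\Bl_x\cup\Bl_y$. Each support has at most $k$ sites. The total norm of the terms whose support contains a given site is at most a constant $J_0$. Hence $\delta$ generates a dynamics $\tau_t=e^{\ii t\delta}$, and the local observables form a core \cite[Theorem 6.2.4]{BR}.

A state $\psi$ is a \emph{gapped ground state} if for some $\Delta>0$ and all local $A$
\begin{equation}\label{eq:gap}
\psi(A^*\delta(A))\ge\Delta\big(\psi(A^*A)-|\psi(A)|^2\big).
\end{equation}
Such a state is pure \cite[Section 4]{KS}. We identify $\A$ with its image in the GNS representation of $\psi$ and write $\Omega$ for the cyclic vector. There is a self-adjoint operator $H\ge\Delta(1-|\Omega\rangle\langle\Omega|)$ with $HA\Omega=\delta(A)\Omega$ and $\tau_t(A)=e^{\ii tH}Ae^{-\ii tH}$.

Given $\psi$, we center the pair terms as follows. Complete $1$ to a basis of $\A_{\Bl_0}$ by self-adjoint elements $e^\mu$ of norm one. Let $e_x^\mu$ be their translates and put $A_x^\mu=(e_x^\mu-\psi(e_x^\mu))/2$. Then $\Psi_{xy}$ is the sum of
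\begin{equation}\label{eq:center}
\hat\Psi_{xy}=\sum_{\mu,\nu}J_{xy}^{\mu\nu}A_x^\mu A_y^\nu,\qquad J_{xy}^{\mu\nu}\in\mathbb R,\quad |J_{xy}^{\mu\nu}|\le C\|\Psi_{xy}\|,
\end{equation}
and of two observables of norm at most $C\|\Psi_{xy}\|$ supported on $\Bl_x$ and on $\Bl_y$. Here and below, $C$ is a constant which may change from line to line. It may depend on the on-site dimension, on $k,\rho,J,\kappa,\sigma,\Delta$, and on other quantities which have been fixed.

\subsection{The anomaly index}

We recall what we need from \cite[Sections 2 and 3]{KS}. An automorphism $\alpha$ of $\A$ is \emph{locality-preserving} if there is a function $f(r)\to0$ such that, for every interval $X$ and $A\in\A_X$, the observable $\alpha(A)$ lies within $f(r)\|A\|$ of the algebra of the $r$-neighborhood of $X$. Such an automorphism has a GNVW index. If this index is trivial, then $\alpha=\alpha_{<0}\Ad_U\alpha_{\ge0}$, where $U\in\A$ is unitary and $\alpha_{<0}$, $\alpha_{\ge0}$ are locality-preserving automorphisms of the two half-chains.

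Let a group $G$ act by locality-preserving automorphisms $\alpha(g)$ with trivial GNVW index, and put $\beta(g)=\alpha(g)_{\ge0}$. There are unitaries $U(g_1,g_2)\in\A$ with $\beta(g_1)\beta(g_2)=\Ad_{U(g_1,g_2)}\beta(g_1g_2)$, and
\begin{equation}\label{eq:omega}
\omega(g_1,g_2,g_3)=U(g_1,g_2)\,U(g_1g_2,g_3)\,U(g_1,g_2g_3)^{-1}\,\beta(g_1)\big(U(g_2,g_3)\big)^{-1}
\end{equation}
is a $U(1)$-valued cocycle. Its class in $H^3(G,U(1))$ is the \emph{anomaly index}. For a general action one first adds a second chain on which $G$ cancels the GNVW index by shifting tensor factors of the on-site space.

A pure state has the \emph{split property} if it is unitarily equivalent to $\psi_-\otimes\psi_+$ for some pure states $\psi_-$ of $\A_{(-\infty,0)}$ and $\psi_+$ of $\A_{[0,\infty)}$.

\section{Decay of correlations}\label{sec:corr}

In this section and the next, $\psi$ is a gapped ground state of a Hamiltonian of class $\sigma>1/2$.

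\subsection{Few-body excitations}

For an integer $m\ge2$, let $\PP_m$ be the set of sums $O=\sum_iO_i$ such that each $O_i$ is supported on at most $m$ sites and $\sum_i\|O_i\|\le e^m$. The sites may be arbitrarily far apart. Non-integer subscripts are rounded up. The set $\PP_m$ is convex, and $\PP_m\PP_{m'}\subset\PP_{m+m'}$.

The first fact we need is that time evolution keeps vectors of the form $O\Omega$ close to this class, at a cost which is polynomial in time.

\begin{lemma}\label{lma:time}
For $O\in\PP_m$ and $t\in\mathbb R$ there is $O'\in\PP_{m'}$, with $m'=C(1+|t|)^3m$, such that $\|e^{\ii tH}O\Omega-O'\Omega\|\le e^{-m}$.
\end{lemma}

\begin{proof}
Put $\lambda=(4J_0e^k)^{-1}$. The observable $\delta^n(O)$ is a sum of terms on at most $m+nk$ sites, of total norm at most
\begin{equation}\label{eq:analytic}
e^m(2J_0)^n(m+nk)^n\le e^{2m}\,n!\,(2\lambda)^{-n}.
\end{equation}
In particular $\|e^{\lambda H}O\Omega\|\le2e^{2m}$. The Laguerre polynomials $L_n(x)=\sum_i\binom ni(-x)^i/i!$ satisfy $|L_n(x)|\le e^{x/2}$ for $x\ge0$, and $(1-z)\sum_nz^nL_n(x)=e^{-xz/(1-z)}$ for $|z|<1$ \cite{Szego}. Take $z=t/(t+\ii\lambda)$. Since $H\ge0$,
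\[
e^{\ii tH}O\Omega=(1-z)\sum_{n\ge0}z^nL_n(\lambda H)O\Omega .
\]
The terms with $n>N$ contribute at most $4e^{2m}|z|^N/(1-|z|)$. As $1-|z|\ge1/(C(1+t^2))$, this is at most $e^{-m}$ for $N=\lceil C(1+|t|)^3m\rceil$. Let $O'=(1-z)\sum_{n\le N}z^nL_n(\lambda\delta)(O)$. By (\ref{eq:analytic}), $L_n(\lambda\delta)(O)$ is a sum of terms on at most $m+nk$ sites, of total norm at most $e^{2m}(3/2)^n$. Hence $O'\in\PP_{CN}$.
\end{proof}

The second fact is that sums of many weak terms act on these vectors with the size of their fluctuations rather than that of their norm. By a \emph{collective observable} we mean an absolutely convergent sum $Y=\sum_XY_X$ of self-adjoint $Y_X\in\A_X$ with $|X|\le k+\rho$. We put
\[
y_x=\sum_{X\ni x}\|Y_X\|,\qquad |Y|_2=\Big(\sum_xy_x^2\Big)^{1/2}.
\]

\begin{prop}\label{prop:fluct}
There is a constant $C$ such that for all $m\ge2$ and $O\in\PP_m$
\[
\|(Y-\psi(Y))O\Omega\|\le m^C\big(\|O\Omega\|+e^{-m}\big)
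\]
in each of the following cases.
\begin{enumerate}
\item[(a)] $Y$ is a collective observable with $|Y|_2\le1$.
\item[(b)] $Y=\sum_{i,j=1}^nJ_{ij}A_iA_j$, where $n\le e^m$, the $A_i$ are members of the family $\{A_x^\mu\}$ with distinct labels $(x,\mu)$, and $(J_{ij})$ is a real symmetric matrix with $\sum_{i,j}J_{ij}^2\le1$.
\end{enumerate}
\end{prop}

The proof is in Appendix \ref{app}. To combine the two facts we introduce a large parameter $r$. A \emph{family} depends on $r$ and possibly on other parameters, such as sites or times. All estimates on families are uniform in these other parameters.

\begin{definition}
A family of vectors $\xi$ is \emph{simple} if $\|\xi\|$ is bounded by a power of $r$ and, for every $M$, there is $C_M$ such that $\dist(\xi,\PP_m\Omega)\le r^{-M}$ for $m=(\log r)^{C_M}$ and all large $r$. A family of operators $Z$ is \emph{tame} if $\|Z\|$ is bounded by a power of $r$ and $Z$ maps simple families to simple families. For tame $Z$ we write $Z\prec K$ if, for every simple $\xi$ and all $\eps,M>0$,
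\[
\|Z\xi\|\le r^\eps K\|\xi\|+r^{-M}\qquad\text{for all large }r.
\]
\end{definition}

The numbers $K$ will always lie between two powers of $r$. Sums and products of tame families are tame, and the bounds $\prec$ add and multiply. Powers of $\log r$ may be dropped from $K$. Since $\PP_m$ is convex, tameness and the bounds $\prec$ survive integration over a region whose volume is a power of $\log r$. Elements of $\PP_{C\log r}$ are tame. So are operators of norm $O(r^{-\infty})$, and these do not affect any bound $\prec$. By Lemma \ref{lma:time}, $e^{\ii tH}$ is tame for $|t|\le\log^2r$. For such $t$, therefore, $Z\prec K$ implies $\tau_t(Z)\prec K$.

For a finite interval $W$ and $R\ge\rho$, define $V(W,R)$ as follows. Add all $\Phi_X$ with $X\cap W\ne\emptyset$ and $\diam X>R$, add all $\hat\Psi_{xy}$ with $(\Bl_x\cup\Bl_y)\cap W\ne\emptyset$ and $y-x>R$, and subtract the expectation of the sum in $\psi$.

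\begin{lemma}\label{lma:V}
If $1\le|W|\le3r$ and $\rho\le R\le r$, then $V(W,R)$ is tame and $V(W,R)\prec|W|^{1/2}R^{-\sigma}$.
\end{lemma}

\begin{proof}
The parts of $V(W,R)$ considered below belong to $\PP_{C\log r}$, so they are tame. The sum of the $\Phi_X$ is a collective observable. By (\ref{eq:many}) it has $y_x\le JR^{-\sigma}$ and $\sum_xy_x\le kJ|W|R^{-\sigma}$, so its norm $|\cdot|_2$ is at most $C|W|^{1/2}R^{-\sigma}$. By (\ref{eq:pair}), the pair terms with $y-x>r^{C_0}$ have total norm at most $r^{-\sigma}$ if $C_0$ is large enough. The other pair terms form a quadratic expression as in Proposition \ref{prop:fluct}(b), with $n\le r^C$ and $\sum J_{ij}^2\le C|W|R^{-2\sigma}$.

Given a simple $\xi$, approximate it by $O\Omega$ with $O\in\PP_m$, where $m\ge\log^2r$ is a power of $\log r$, and apply Proposition \ref{prop:fluct}. The error of the approximation is an arbitrary negative power of $r$. It remains so after multiplication by an operator of norm $O(r)$.
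\end{proof}

\subsection{Locality of the dynamics}

\begin{prop}\label{prop:LR}
Let $b\in\A_{\{j\}}$ be self-adjoint with $\|b\|\le1$, and let $|t|\le\log^2r$. There is a tame family of self-adjoint $b'(t)\in\A_{[j-r,j+r]}$ with $\|b'(t)\|\le1$ such that
\[
\tau_t(b)-b'(t)\prec r^{-\sigma}.
\]
\end{prop}

\begin{proof}
Fix an integer $N\ge1$ and put $w_n=r^{n/N}$ for $0\le n\le N$. For $1\le n\le N$ let
\[
W_n=[j-w_n,j+w_n],\qquad R_n=w_n/\log^3r,\qquad V_n=V(W_n,R_n),\qquad H_n=H-V_n.
\]
Let $\tau^n_t$ be the dynamics generated by $H_n$. By Lemma \ref{lma:V},
\begin{equation}\label{eq:Vln}
V(W_l,R_n)\prec w_l^{1/2}w_n^{-\sigma}.
\end{equation}
In particular $V_n\prec r^{-\gamma}$ with $\gamma=(\sigma-1/2)/N>0$.

We first show that $e^{\ii tH_n}$ is tame. Iterate $p$ times the identity
\[
e^{\ii tH_n}=e^{\ii tH}-\ii\int_0^te^{\ii(t-s)H_n}V_ne^{\ii sH}\,ds.
\]
The terms which no longer contain $H_n$ are tame. In the remainder, the integrand is a unitary times a product of $p$ factors $V_ne^{\ii sH}$. Applied to a simple $\xi$, it has norm at most $r^{C-p\gamma/2}$ for large $r$, with $C$ independent of $p$. As $p$ is arbitrary, $e^{\ii tH_n}\xi$ is simple. Hence $\tau^n_t(b)$ is tame.

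Next we localize $\tau^n_t(b)$. The derivation $\delta-[V_n,\cdot\,]$ is a sum of terms on at most $k$ sites, of total norm at most $C$ at each site. Those which meet $W_n$ have diameter at most $R_n+\rho$, because $\Psi_{xy}-\hat\Psi_{xy}$ is a sum of one-block terms. A chain of overlapping terms leading from $j$ out of $W_n$ thus has at least $\frac12\log^3r$ members. The usual Lieb-Robinson iteration \cite{HK} gives, for every local $A$ supported outside $W_n$,
\[
\|[\tau^n_t(b),A]\|\le2\|A\|\sum_{p\ge\frac12\log^3r}\frac{(C|t|)^p}{p!}=O(r^{-\infty})\|A\|.
\]
Let $b_n(t)\in\A_{W_n}$ be the normalized partial trace of $\tau^n_t(b)$ over the complement of $W_n$. It is an average of conjugates of $\tau_t^n(b)$ by unitaries outside $W_n$, so it differs from $\tau_t^n(b)$ by $O(r^{-\infty})$ in norm. In particular it is tame. Duhamel's formula gives
\begin{equation}\label{eq:duhamel}
E_n(t):=\tau_t(b)-b_n(t)=\ii\int_0^t\tau_s\big([V_n,b_n(t-s)]\big)\,ds+O(r^{-\infty}).
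\end{equation}

Suppose that for some $\theta\ge0$
\begin{equation}\label{eq:boot}
E_n(t)\prec r^\theta w_n^{-\sigma}\qquad\text{for all }1\le n\le N,\ |t|\le\log^2r.
\end{equation}
This holds trivially for $\theta=\sigma$. Write $b_n=\sum_{l=1}^nD_l$, where $D_1=b_1$ and $D_l=b_l-b_{l-1}=E_{l-1}-E_l$ for $l\ge2$. Then $D_l\in\A_{W_l}$, and $D_l\prec\min(1,r^\theta w_{l-1}^{-\sigma})$. Since $2\sigma>1$ we have $\min(1,x)\le x^{1/(2\sigma)}$, and so
\[
D_l\prec r^{\theta/(2\sigma)}w_{l-1}^{-1/2}.
\]
Only terms which meet $W_l$ can fail to commute with $D_l$. By (\ref{eq:Vln}),
\[
[V_n,D_l]=[V(W_l,R_n),D_l]\prec r^{\theta'}w_n^{-\sigma},\qquad\theta'=\frac\theta{2\sigma}+\frac1{2N}.
\]
Summing over $l$ and using (\ref{eq:duhamel}), we obtain (\ref{eq:boot}) with $\theta'$ in place of $\theta$. The map $\theta\mapsto\theta'$ is a contraction with fixed point $\sigma/(N(2\sigma-1))$. Hence (\ref{eq:boot}) holds for every larger $\theta$. Finally, $b'(t):=b_N(t)$ does not depend on $N$, because $w_N=r$. Since $N$ is arbitrary, the claim follows.
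\end{proof}

\subsection{Clustering}

The support of $A$ may be arbitrarily large in the next statement, and only its norm in the ground state appears.

\begin{prop}\label{prop:cluster}
For every $\eps>0$ there is $C_\eps$ with the following property. Let $b$ be a self-adjoint observable supported on at most $k$ sites, and let $A$ be a self-adjoint local observable supported at distance at least $D\ge1$ from these sites. Then
\[
|\psi(Ab)-\psi(A)\psi(b)|\le C_\eps D^{\eps-\sigma}\|A\Omega\|\,\|b\|.
\]
\end{prop}

\begin{proof}
We may assume that $r=D-1$ is large and that $\|A\Omega\|=1$. By expanding in a basis, we may also assume that $b$ is a product of self-adjoint one-site observables of norm at most one. Let $b'(t)$ be the product of the approximants from Proposition \ref{prop:LR}. It commutes with $A$. By telescoping, $\tau_t(b)-b'(t)$ and its adjoint are $\prec r^{-\sigma}$. So $c(t)=\psi([A,\tau_t(b)])$ satisfies
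\[
|c(t)|\le r^{\eps/2-\sigma}\qquad(|t|\le\log^2r)
\]
for large $r$. Also $|c(t)|\le C\min(1,|t|)$ for all $t$, because $\|\tau_t(b)-b\|\le C|t|$.

We now use a Gaussian filter as in \cite{HK}. Let $\mu$ be the real part of the spectral measure of $H$ between $A\Omega$ and $b\Omega$, restricted to $[\Delta,\infty)$. Its total variation is at most one, and its total mass is the real number $\psi(Ab)-\psi(A)\psi(b)$. We have $c(t)-c(-t)=4\ii\int\sin(tE)\,d\mu(E)$. Hence, with $s=\log r$,
\[
\int_0^\infty\big(c(t)-c(-t)\big)e^{-t^2/s^2}\,\frac{dt}t=2\pi\ii\int\erf(sE/2)\,d\mu(E).
\]
On the support of $\mu$ the error function equals $1+O(r^{-\infty})$. Splitting the left side at $t=r^{-\sigma}$ and at $t=\log^2r$, we see that it is $O(r^{\eps/2-\sigma}\log r)$.
\end{proof}

\section{The split property}\label{sec:split}

Let $\Lambda$ be a finite interval, and let $\Theta$ be a unital completely positive map of $\A_\Lambda$ such that $\psi\circ\Theta=\psi$ on $\A_\Lambda$. The state $\varphi=\psi\circ(\Theta\otimes\mathrm{id})$ agrees with $\psi$ on $\Lambda$ and on its complement. If $K_i\in\A_\Lambda$ are Kraus operators of $\Theta$, then summing (\ref{eq:gap}) over $i$ gives
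\begin{equation}\label{eq:energy}
\Delta\Big(1-\sum_i|\psi(K_i)|^2\Big)\le\sum_h(\varphi-\psi)(h).
\end{equation}
The sum on the right runs over the terms $h$ of the Hamiltonian. It converges absolutely, and only terms which meet both $\Lambda$ and its complement contribute. The total norm of these terms may grow with $\Lambda$. Nevertheless, those of large diameter are harmless.

\begin{lemma}\label{lma:tail}
The contribution to the right side of (\ref{eq:energy}) from terms of diameter greater than $\ell$ tends to zero as $\ell\to\infty$, uniformly in $\Lambda$ and $\Theta$.
\end{lemma}

\begin{proof}
Fix $0<\eps<2\sigma-1$ and let $\ell\ge2\rho$. Let $A\in\A_\Lambda$ be self-adjoint, and let $b$ be self-adjoint and supported on at most $k$ sites at distance $D\ge1$ from $\Lambda$. We have $\psi(\Theta(A)-A)=0$. By the Kadison-Schwarz inequality, $\|\Theta(A)\Omega\|^2\le\psi(\Theta(A^2))=\|A\Omega\|^2$. Proposition \ref{prop:cluster} therefore gives
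\begin{equation}\label{eq:cross}
|(\varphi-\psi)(Ab)|=|\psi((\Theta(A)-A)b)|\le CD^{\eps-\sigma}\|A\Omega\|\,\|b\|.
\end{equation}

Consider a term $\Phi_X$ which meets $\Lambda$ and its complement. Assign it to a site $y\in X\setminus\Lambda$ closest to $\Lambda$, at distance $D$. Expanding $\Phi_X$ in a product basis, we get $|(\varphi-\psi)(\Phi_X)|\le CD^{\eps-\sigma}\|\Phi_X\|$. Since $\diam X\ge\max(D,\ell)$, condition (\ref{eq:many}) bounds the contribution of all such terms by
\begin{equation}\label{eq:series}
C\sum_{D\ge1}D^{\eps-\sigma}\max(D,\ell)^{-\sigma}.
\end{equation}
This tends to zero by dominated convergence.

Now consider the pair terms. At most $2\rho$ blocks meet both $\Lambda$ and its complement, and the terms involving them contribute at most $C\ell^{-\kappa}$. Every other term that contributes has one block $\Bl_x\subset\Lambda$ and one block $\Bl_y$ disjoint from $\Lambda$. We may replace it by $\hat\Psi_{xy}$, since $\varphi$ and $\psi$ agree on each of the two blocks. For fixed $y$ and $\nu$, collect these terms into $F_y^\nu A_y^\nu$, where $F_y^\nu=\sum_{x,\mu}J_{xy}^{\mu\nu}A_x^\mu\in\A_\Lambda$. Let $D=\dist(\Bl_y,\Lambda)$. Proposition \ref{prop:fluct}(a) with $O=1$, together with (\ref{eq:pair}), gives
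\[
\|F_y^\nu\Omega\|\le C|F_y^\nu|_2\le C\max(D,\ell)^{-\sigma}.
\]
By (\ref{eq:cross}), the total contribution is again bounded by (\ref{eq:series}).
\end{proof}

To control the short terms we choose $\Theta$ to be a recovery map. For finite disjoint regions, let $I(X:Y)$ be the mutual information in the state $\psi$, and let $I(X:Y|T)=I(X:Y\cup T)-I(X:T)$. By strong subadditivity, $I(X:Y)$ is nondecreasing in $Y$. It is bounded by $C|X|$.

We use the following theorem of Sutter, Fawzi and Renner \cite{SFR}. For every density matrix $\varrho_{\Gamma T}$ there is a channel $\mathcal R$ from $T$ to $\Gamma T$ such that, for every extension $\varrho_{\Gamma TY}$, the squared fidelity of $\varrho_{\Gamma TY}$ and $\mathcal R(\varrho_{TY})$ is at least $e^{-I(\Gamma:Y|T)}$. Consequently
\begin{equation}\label{eq:SFR}
\|\varrho_{\Gamma TY}-\mathcal R(\varrho_{TY})\|_1\le2\sqrt{I(\Gamma:Y|T)}.
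\end{equation}
Taking $Y$ empty shows that $\mathcal R(\varrho_T)=\varrho_{\Gamma T}$ exactly.

\begin{theorem}\label{thm:split}
Every gapped ground state of a Hamiltonian of class $\sigma>1/2$ has the split property.
\end{theorem}

\begin{proof}
Let $0<\eta<\Delta/2$. Choose an integer $\ell$ such that the contribution in Lemma \ref{lma:tail} is at most $\eta$. Put $\gamma=(\eta/(4\ell J_0))^2$ and $Y_+=[0,\ell)$. The sequence $I(Y_+:[-n,0))$ is nondecreasing and bounded, so there is $n>\ell$ with
\begin{equation}\label{eq:n}
I(Y_+:[-N,0))-I(Y_+:[-n,0))\le\gamma\qquad\text{for all }N\ge n.
\end{equation}
Let $M>n$ be arbitrary. For $N>M$ put
\[
\Gamma=[-M,-n),\qquad T_N=[-N,-M)\cup[-n,0),\qquad Y_-=[-N-\ell,-N).
\]
The sequence $I(\Gamma:T_N)$ is also nondecreasing and bounded, so we can fix $N$ with $I(\Gamma:T_{N+\ell})-I(\Gamma:T_N)\le\gamma$. Write $T=T_N$ and $\Lambda=\Gamma\cup T=[-N,0)$. By this choice $I(\Gamma:Y_-|T)\le\gamma$. Also $I(\Gamma:Y_+|T)=I(Y_+:\Lambda)-I(Y_+:T)\le\gamma$, by (\ref{eq:n}) and monotonicity.

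Let $\Theta$ be the adjoint of the channel which traces out $\Gamma$ and then applies $\mathcal R$. It preserves $\psi$ on $\A_\Lambda$. By (\ref{eq:SFR}), the states $\varphi$ and $\psi$ differ by at most $2\sqrt\gamma$ in norm on each of $\Lambda\cup Y_+$ and $\Lambda\cup Y_-$. A term of diameter at most $\ell$ which meets $\Lambda$ and its complement is supported in one of these two regions. The total norm of such terms is at most $2\ell J_0$, so they contribute at most $\eta$ to (\ref{eq:energy}). The right side of (\ref{eq:energy}) is therefore at most $2\eta$.

Let $R_i$ be Kraus operators of $\mathcal R$, and let $|u\rangle$ run over an orthonormal basis of the Hilbert space of $\Gamma$. Then $K_{iu}=R_i\langle u|$ are Kraus operators of $\Theta$. Define an isometry on the GNS space by
\[
\mathcal W\xi=\sum_{i,u}K_{iu}\xi\otimes|i\rangle\otimes|u\rangle.
\]
It commutes with $\A_{[0,\infty)}$. It intertwines the action of $\A_\Gamma$ on the GNS space with its action on the last tensor factor. By (\ref{eq:energy}), the vector $\mathcal W\Omega$ has squared overlap at least $1-2\eta/\Delta$ with a unit vector of the form $\Omega\otimes\zeta$. In the vector $\Omega\otimes\zeta$, the last factor and $\A_{[0,\infty)}$ are in a product state. So on $\Gamma\cup[0,\infty)$ the state $\psi$ is within $2\sqrt{2\eta/\Delta}$ of a product state whose second factor is the restriction of $\psi$.

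Let $\psi_L$ and $\psi_R$ be the restrictions of $\psi$ to the two half-chains. Replacing the first factor of this product state by the restriction of $\psi$ at most doubles the error. Since $n$ does not depend on $M$, we conclude that
\[
\big\|(\psi-\psi_L\otimes\psi_R)|_{\A_{\ZZ\setminus[-n,0)}}\big\|\le4\sqrt{2\eta/\Delta}.
\]

The state $\psi$ is pure, so $\psi_L$, $\psi_R$ and $\psi_L\otimes\psi_R$ are factor states. Two factor states of $\A$ are quasi-equivalent if and only if their difference, restricted to the complement of a finite set, can be made arbitrarily small in norm \cite[Corollary 2.6.11]{BR}. As $\eta$ is arbitrary, $\psi$ is quasi-equivalent to $\psi_L\otimes\psi_R$. The tensor product of the factors generated by $\psi_L$ and $\psi_R$ is thus of type I, and hence so is each of them. Therefore $\psi_L$ and $\psi_R$ are quasi-equivalent to pure states $\psi_-$ and $\psi_+$. The pure states $\psi$ and $\psi_-\otimes\psi_+$ are then quasi-equivalent, hence unitarily equivalent.
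\end{proof}

\section{Absence of symmetric gapped states for long-range Hamiltonians}\label{sec:LSM}

\begin{theorem}\label{thm:LSM}
Let a group $G$ act on a spin chain by locality-preserving automorphisms. If some Hamiltonian of class $\sigma>1/2$ has a $G$-invariant gapped ground state, then the anomaly index in $H^3(G,U(1))$ vanishes. In particular, this holds for finite-range Hamiltonians with added pair interactions $\|\Psi_{xy}\|\le C|x-y|^{-a}$, for every $a>1$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:split} the ground state has the split property. The rest is the argument of Kapustin and Sopenko \cite[Theorem 2 and Remark 4.1]{KS}, which we recall. If a second chain is needed to cancel the GNVW index, put it in a translation-invariant pure state which is a product over the sites and over the shifted tensor factors. The composite state is invariant and split. So we may assume that the GNVW index is trivial.

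The GNS representation has the form $\pi=\pi_-\otimes\pi_+$, with $\pi_\pm$ irreducible representations of the half-chains. Invariance of the state gives
\[
\pi_-\otimes\pi_+\simeq\pi\circ\alpha(g)\simeq(\pi_-\circ\alpha(g)_{<0})\otimes(\pi_+\circ\beta(g)).
\]
On the right half-chain the two sides are multiples of irreducible representations, so $\pi_+\circ\beta(g)\simeq\pi_+$. Thus $\beta(g)$ is implemented in $\pi$ by a unitary $S_g$. By irreducibility, $\pi(U(g_1,g_2))=\chi(g_1,g_2)S_{g_1}S_{g_2}S_{g_1g_2}^{-1}$ for some phases $\chi$. Substituting into (\ref{eq:omega}), we get
\[
\omega(g_1,g_2,g_3)=\chi(g_1,g_2)\,\chi(g_1g_2,g_3)\,\chi(g_1,g_2g_3)^{-1}\chi(g_2,g_3)^{-1},
\]
which is a coboundary.
\end{proof}

\begin{remark}
The Hamiltonian need not be $G$-invariant. The group $G$ is arbitrary, but it is treated as an abstract group. We do not discuss the refinement by differentiable cohomology in \cite[Appendix A]{KS}.
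\end{remark}

A finite group $G_0$ acting on-site by a projective representation with a nontrivial class in $H^2(G_0,U(1))$ gives, together with translations, an anomalous action of $G_0\times\ZZ$ \cite[Example 3.2]{KS}. The usual compactness argument yields a statement about finite systems.

\begin{corollary}
Let $H_L$ be Hamiltonians on rings of $L$ sites, invariant under translations and under such an action of $G_0$. Suppose that they satisfy (\ref{eq:many}) and (\ref{eq:pair}) for the distance on the ring, with $\sigma>1/2$ and with all constants independent of $L$. Then the difference of the two lowest eigenvalues of $H_L$, counted with multiplicity, tends to zero as $L\to\infty$.
\end{corollary}

\begin{proof}
Otherwise there is a subsequence with unique ground states $\psi_L$ and gaps at least $\Delta>0$. Label the sites by the integers in $(-L/2,L/2]$. Pass to a further subsequence along which every term of the Hamiltonian and every local expectation value converges. The limiting terms define a Hamiltonian $\delta$ of class $\sigma$. The uniform tail bounds give $[H_L,A]\to\delta(A)$ in norm for local $A$, so the limiting state satisfies (\ref{eq:gap}). It is $G_0\times\ZZ$-invariant, because each $\psi_L$ is symmetric. This contradicts Theorem \ref{thm:LSM}.
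\end{proof}

\begin{example}
Let $X_x,Y_x,Z_x$ be the Pauli matrices, and consider the spin-$1/2$ chain
\[
\sum_{x<y}\big(J_1(y-x)X_xX_y+J_2(y-x)Y_xY_y+J_3(y-x)Z_xZ_y\big),\qquad|J_\mu(r)|\le Cr^{-a}.
\]
For every $a>1$ and arbitrary signs of the couplings, each gapped ground state breaks either translations or the group $\ZZ/2\times\ZZ/2$ of rotations by $\pi$.
\end{example}

\begin{example}
Theorem \ref{thm:split} fails for $\sigma=1/2$. The Hamiltonian
\[
-\sum_xZ_x+\sum_{n\ge1}n^{-1/2}X_{-n}X_{n-1}
\]
satisfies (\ref{eq:many}) with this exponent. It is a sum over decoupled pairs of spins, each with gap at least $\sqrt5-1$. So the product $\psi$ of their ground states is a gapped ground state. The smaller Schmidt weight of the $n$-th pair is $p_n\sim1/(16n)$. The overlap of this pair with the product of its marginals is $1-3p_n(1-p_n)$. Since $\sum_np_n=\infty$, the state $\psi$ is at distance $2$ from the product of its half-chain restrictions outside every finite interval. It is therefore not split.
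\end{example}

\begin{example}
Theorem \ref{thm:LSM} fails for $\sigma=0$, that is, if one only bounds the total interaction at each site. We fold the model of Levin and Gu \cite{LG} onto a line. Put a qubit on each vertex of a half-plane of the triangular lattice. Let $\upsilon$ be conjugation by the product of the doubly controlled $Z$ gates over all triangles, and let $\vartheta$ be conjugation by $\prod_vX_v$. The Hamiltonian $-\sum_v\upsilon(X_v)$ has a unique gapped ground state. Each of its terms involves at most seven qubits, and each qubit occurs in at most seven terms.

The involution $\upsilon\vartheta\upsilon$ preserves this Hamiltonian. It acts as $\vartheta$ on the interior qubits. On the boundary qubits it acts by $Z_j\mapsto-Z_j$ and $Y_j\mapsto Z_{j-1}Y_jZ_{j+1}$. Up to an on-site rotation, this is the anomalous $\ZZ/2$ symmetry of \cite[Example 3.1]{KS}. Now enumerate the interior qubits by $\ZZ$ in any way, and place the $j$-th interior qubit and the $j$-th boundary qubit on site $j$. The resulting chain has a locality-preserving symmetry with nonzero anomaly index, and a symmetric gapped ground state.
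\end{example}

We do not know whether Theorem \ref{thm:LSM} holds for $0<\sigma\le1/2$. A proof for this whole range could not pass through the split property.

\appendix

\section{Fluctuations of collective observables}\label{app}

Here we prove Proposition \ref{prop:fluct}. After subtracting a constant we may assume that $\psi(Y)=0$. We write $\ad(Z)=[Y,Z]$, with $\ad(H)=-\delta(Y)$.

\subsection{A moment recursion}

The following lemma derives moment bounds from a spectral gap, in the manner of \cite{AS}.

\begin{lemma}\label{lma:moments}
Let $Y$ be a self-adjoint element of some $\PP_{m'}$ with $\psi(Y)=0$. Let $m\ge2$ and $K\ge1$, and put $u_j=1+\|Y^j\Omega\|$. Suppose that
\begin{equation}\label{eq:hyp}
\|\ad^p(Z)Y^j\Omega\|\le K^pu_j\qquad(0\le j\le m)
\end{equation}
for $Z=H$ and $2\le p\le m$, and also for $0\le p\le m$ and every $Z$ of norm at most one supported on at most $m$ sites. Then
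\[
\|YO\Omega\|\le Cm^2K\big(\|O\Omega\|+e^{-m}\big)\qquad\text{for all }O\in\PP_m.
\]
\end{lemma}

\begin{proof}
We use the identity
\begin{equation}\label{eq:binom}
Y^pZ=\sum_{i=0}^p\binom pi\ad^i(Z)Y^{p-i}.
\end{equation}
For $Z=H$ and $1\le p\le m$ it gives $HY^p\Omega=-\sum_{i\ge1}\binom pi\ad^i(H)Y^{p-i}\Omega$. Take the real part of the inner product with $Y^p\Omega$. Since $\ad(H)$ is anti-self-adjoint,
\[
\mathrm{Re}\,\langle Y^p\Omega,\ad(H)Y^{p-1}\Omega\rangle=\tfrac12\langle Y^{p-1}\Omega,\ad^2(H)Y^{p-1}\Omega\rangle.
\]
So only commutators of order at least two occur. The gap and (\ref{eq:hyp}) give
\[
\Delta\big(\|Y^p\Omega\|^2-\psi(Y^p)^2\big)\le mK^2u_{p-1}^2+\|Y^p\Omega\|\sum_{i=2}^p(mK)^iu_{p-i},
\]
and therefore
\begin{equation}\label{eq:rec}
u_p\le1+|\psi(Y^p)|+C\sum_{i=1}^p(mK)^iu_{p-i}.
\end{equation}

We claim that $u_p\le(Qp)^p$ for $1\le p\le m$, where $Q=C'mK$ and $C'$ is a large constant. We argue by induction, noting that $u_0=2$. If $C'$ is large, the first and last terms of (\ref{eq:rec}) are each at most $\frac14(Qp)^p$. The middle term vanishes for $p=1$. For $p\ge2$ it is at most $u_{\lfloor p/2\rfloor}u_{\lceil p/2\rceil}\le(2Qp/3)^p\le\frac49(Qp)^p$. This proves the claim.

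Now apply (\ref{eq:binom}) with $p=m$ to each summand of $O$. We get
\[
\|Y^mO\Omega\|\le2e^m(K+Qm)^m\le K_1^m,\qquad K_1=Cm^2K.
\]
The lemma follows from the spectral theorem and the inequality $|y|\le eK_1+(eK_1)^{1-m}|y|^m$.
\end{proof}

\subsection{Linear observables}

Let $Y$ be as in Proposition \ref{prop:fluct}(a). Put $q=k+\rho$ and $y(X)=\sum_{x\in X}y_x$, and write $h_X$ for a term of the Hamiltonian with support $X$. The observable $\ad^2(H)$ is a sum of terms on at most $k+2q$ sites. Their total norm is at most
\begin{align*}
4\sum_X\|h_X\|\sum_{X'\cap X\ne\emptyset}\|Y_{X'}\|\big(y(X)+y(X')\big)
&\le4\sum_X\|h_X\|y(X)^2+4qJ_0\sum_{X'}\|Y_{X'}\|y(X')\\
&\le4(k+q)J_0\sum_xy_x^2\le C.
\end{align*}
Since $y_x\le1$, applying $\ad$ to a term on $s$ sites gives terms on at most $s+q$ sites and multiplies the total norm by at most $2s$. Hence $\|\ad^p(Z)\|\le(Cm)^p$ in all the cases required in (\ref{eq:hyp}). Lemma \ref{lma:moments} with $K=Cm$ proves part (a).

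\subsection{Quadratic observables}

Let $Y$ be as in Proposition \ref{prop:fluct}(b). Put
\[
F_i=\sum_jJ_{ij}A_j,\qquad\nu_i=\Big(\sum_jJ_{ij}^2\Big)^{1/2},\qquad\text{so that }\sum_i\nu_i^2\le1.
\]
We shall write the nested commutators as linear combinations of \emph{words}, that is, products of letters of two kinds. A \emph{local letter} is a local observable of norm at most one. A \emph{collective letter} is a collective observable $F$ with $\psi(F)=0$ and $|F|_2\le1$, whose terms have total norm at most $Ce^m$. The \emph{weight} of a linear combination is the sum of the absolute values of its coefficients.

Each $A_i$ is supported on a block, and each site lies in the support of boundedly many $A_i$. Let $T_{ix}$ be the sum of $\|h_X\|$ over the terms with $X\cap\supp A_i\ne\emptyset$ and $x\in X\cup\supp A_i$. The matrix $T$ has bounded row and column sums, so it is bounded on $\ell^2$. It follows that $|F_i|_2$ and $|\ii\delta(F_i)|_2$ are at most $C\nu_i$. Both observables have zero expectation, and their terms have total norm at most $C\sqrt n\,\nu_i$. Thus each of them is $C\nu_i$ times a collective letter.

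Writing $\{\cdot,\cdot\}$ for the anticommutator, we have for every observable $Z$
\begin{equation}\label{eq:comm}
\ad(Z)=\sum_i\{[A_i,Z],F_i\}.
\end{equation}
If $Z$ is a local letter on $s$ sites, then at most $Cs$ indices contribute. So $\ad(Z)$ is a combination of two-letter words of weight at most $Cs$, whose local letters occupy at most $s+\rho$ sites. If $Z=\sum_XZ_X$ is a collective letter, put $z_x=\sum_{X\ni x}\|Z_X\|$. Then $[A_i,Z]$ is a combination of local letters on boundedly many sites, of weight at most $2\sum_{x\in\supp A_i}z_x$. By the Cauchy-Schwarz inequality, $\ad(Z)$ is a combination of two-letter words of weight at most
\[
C\sum_i\nu_i\sum_{x\in\supp A_i}z_x\le C.
\]

To treat $\ad^2(H)=-\ad(\delta(Y))$, we use
\[
[A_l,\delta(Y)]=\sum_i\{[A_l,\delta(A_i)],F_i\}+\sum_i\{[A_l,A_i],\delta(F_i)\}.
\]
The commutators $[A_l,\delta(A_i)]$ and $[A_l,A_i]$ are combinations of local letters on boundedly many sites. Their weights are at most $CT'_{li}$, where
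\[
T'_{li}=\sum_{x\in\supp A_l}T_{ix}+|\supp A_l\cap\supp A_i|.
\]
The matrix $T'$ also has bounded row and column sums. By (\ref{eq:comm}), $\ad^2(H)$ is a combination of three-letter words of weight at most $C\sum_{l,i}\nu_lT'_{li}\nu_i\le C$.

The Leibniz rule now shows that, in all the cases required in (\ref{eq:hyp}), $\ad^p(Z)$ is a combination of words of length $p+1$ and of weight at most $(Cm^2)^p$. The local letters in these words occupy at most $Cm$ sites. All these letters, and $Y$ itself, belong to $\PP_{Cm}$. When such a word is applied letter by letter to $Y^j\Omega$ with $j\le m$, every intermediate vector $\xi$ therefore lies in $\PP_{Cm^2}\Omega$. By part (a), each letter multiplies $1+\|\xi\|$ by at most $m^C$. So (\ref{eq:hyp}) holds with $K=m^C$ for $p\ge1$, and it is trivial for $p=0$. Lemma \ref{lma:moments} proves part (b).

\end{document}
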